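# The Blowup Formula and S-Duality for Arbitrary Normal Surface Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a blowup formula, in every rank, for Euler characteristics of moduli spaces of sheaves on the resolution of an arbitrary normal surface singularity. The universal factors depend only on the dual graph and on the degrees of the determinant. They are Appell–Lerch sums of higher depth, and we construct their modular completions. It follows that the local Vafa–Witten series of every reflexive module on every normal surface singularity is a finite sum of mock modular forms times powers of $q$.

We treat stable sheaves on a projective surface and extensions of a fixed bundle together. The proof combines Kapranov's Eisenstein series with a structure theorem for solutions of affine wall-crossing relations.

## 1. Introduction

The S-duality conjecture of Vafa and Witten [VW] predicts that generating series of Euler characteristics of moduli spaces of sheaves on a surface are modular. Its local form concerns a configuration of curves which can be contracted to a point. Two configurations served as tests in [VW]: a $(-1)$-curve, and the ADE configurations, where Nakajima [Na] had found characters of affine Lie algebras. For a $(-1)$-curve, the series gets multiplied by a universal theta function divided by a power of $\eta$. This is due to Yoshioka [Yo], Li–Qin [LQ] and Göttsche [Gö] for topological invariants, and to Kuhn–Leigh–Tanaka [KLT] for virtual $\chi_y$-genera.

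Much less is known for other configurations. Localisation handles toric examples such as [BPT], Toda [To] treated rank one on surfaces with $A_n$ singularities, and Gadde–Gukov–Putrov [GGP] give physical predictions for negative definite plumbings. The closest earlier work is that of Kapranov [Ka], on one smooth curve of negative self-intersection and any simply connected structure group. He refined the generating series by counting flags along the curve, proved its elliptic behaviour in the new variables, and computed it for a rational curve. The modular behaviour in $q$, which motivated his work, remained open in general.

In this paper we determine this behaviour for vector bundles of every rank and every contractible configuration. The curves may have any genus and the dual graph may contain cycles. No torus action is assumed. Although the singularity and its reflexive modules vary in moduli, we show that all the resulting series are built from finitely many mock modular forms fixed by the topology.

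Fix $r\ge2$. Let $p:X\to X_0$ be a birational morphism from a smooth complex projective surface to a normal projective surface, whose exceptional locus $C=\bigcup_{i\in I}C_i$ is a simple normal crossing divisor. Let $\Gamma$ be the dual graph, weighted by the genera $g_i$ and the numbers $C_i^2$. A vertex is a *node* if $g_i>0$ or its valency is at least three. Let $\nu$ be the number of nodes. We consider two moduli problems.

**Situation A – Stable sheaves.** Let $H$ be the pullback of an ample class on $X_0$, and let $L$ be a line bundle on $X$ with $\gcd(r,L\cdot H)=1$. Then $M(n)$ parametrises $H$-slope stable torsion-free sheaves of rank $r$ with determinant $L$ and $c_2=n$.

**Situation B – Extensions of a fixed bundle.** Let $E_0$ be a rank $r$ bundle on $X$, and put $L=\det E_0$. Then $M(n)$ parametrises coherent subsheaves $E\subset E_0\otimes\mathbb C(X)$ which agree with $E_0$ off $C$ and have $\det E=L$ and $c_2(E)=n$. These extend the reflexive sheaf $(p_*E_0)^{\vee\vee}$ to the resolution. Every reflexive module at a singular point of a normal algebraic surface arises in this way.

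In both situations let $M^\circ(n)\subset M(n)$ be the locally free locus, and put
$$\mathsf Z(q)=\sum_n\chi_c(M^\circ(n))\,q^n,$$
where $\chi_c$ is the topological Euler characteristic. The usual stratification by double duals (cf. [Gö]) gives
$$\sum_n\chi_c(M(n))\,q^n=\mathsf Z(q)\prod_{m>0}(1-q^m)^{-r\chi_c(U)},\tag{1.1}$$
with $U=X$ in Situation A and $U=C$ in Situation B. So it suffices to study $\mathsf Z$.

For a $(-1)$-curve, one compares all bundles with those which are trivial on $C$. In general, triviality is replaced by a finite list of conditions of the following kind.

**Notation 1.1.** A *flagged bundle* $\mathbf E$ is a bundle $E\in M^\circ(n)$ with a full flag of subbundles $0=V_{i0}\subset\dots\subset V_{ir}=E|_{C_i}$ for each $i$. Put $\ell_{ik}=V_{ik}/V_{i,k-1}$ and $\mu_{ik}=\deg\ell_{ik}$. At a double point $x\in C_i\cap C_j$ the flags have a relative position $w_x\in S_r$: for some basis of $E_x$,
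$$V_{ik}|_x=\langle e_1,\dots,e_k\rangle,\qquad V_{jl}|_x=\langle e_k:w_x(k)\le l\rangle .$$
Exchanging $i$ and $j$ inverts $w_x$.

Let $\mathrm{Fl}_{w,\mu}(n)$ be the space of flagged bundles of type $(w,\mu)$. The $\ell_{ik}$ define a map $\ell$ from it to a component of $\mathbf P=\prod_i\mathrm{Pic}(C_i)^r$. This component is a torsor under $J=\prod_i\mathrm{Jac}(C_i)^r$. Put $\mathbb A=H_{\rm even}(J,\mathbb Q)$ and
$$\mathsf Z_{w,\mu}=\sum_n c_*\big(\ell_*1_{\mathrm{Fl}_{w,\mu}(n)}\big)\,q^n\in\mathbb A((q)),$$
where $c_*$ is MacPherson's Chern class. If all $C_i$ are rational, this is just $\sum_n\chi_c(\mathrm{Fl}_{w,\mu}(n))q^n$.

**Definition 1.2.** An *Appell–Lerch sum of depth $d$* is a series
$$\sum_{\lambda\in\mathbb Z^m}{}'\ \frac{\phi(\lambda)\,q^{f(\lambda)}}{\prod_{j=1}^d(1-q^{\beta_j(\lambda)})^{n_j}} .$$
Here $\phi,f,\beta_j$ are rational polynomials, $f$ is quadratic with positive definite leading part, the $\beta_j$ are affine with independent linear parts, and $n_j\ge0$. Terms with some $\beta_j(\lambda)=0$ are omitted.

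**Theorem 1.3 (Main Theorem).** *Fix $\Gamma$, $r$ and the integers $L\cdot C_i$. There are a finite set $\mathcal T$ of types $(w,\mu)$ and series $\mathsf Y_{w,\mu}\in H^{\rm even}(J,\mathbb Q)((q))$, depending only on these data, with the following properties.*

1. *In both Situation A and Situation B,*
$$\mathsf Z=\sum_{(w,\mu)\in\mathcal T}\langle\mathsf Y_{w,\mu},\mathsf Z_{w,\mu}\rangle .$$
2. *Each coordinate of $\mathsf Y_{w,\mu}$ is a finite $\mathbb Q$-linear combination of Appell–Lerch sums of depth at most $(r-1)\nu$.*
3. *In Situation B, each $\mathsf Z_{w,\mu}$ is a Laurent polynomial in $q$.*

Here $H^*(J)$ is identified for different curves by choosing symplectic bases of the groups $H_1(C_i)$. Now put $q=e^{2\pi i\tau}$.

**Theorem 1.4 (S-duality).** *Each coordinate of $\mathsf Y_{w,\mu}$ is a finite $\mathbb C$-linear combination of functions $q^c\Psi(\tau)$, with $c\in\mathbb Q$ and*
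$$\Psi(\tau)=\lim_{s\to\infty}\Psi(\tau,s).$$
*Here $\Psi(\tau,s)$ is the explicit function (5.3), which is holomorphic in $\tau$ for $s>\frac12\operatorname{Im}\tau$. The completion $\widehat\Psi(\tau)=\Psi(\tau,\operatorname{Im}\tau)$ transforms as a modular form of weight in $\frac12\mathbb Z$ for a congruence subgroup.*

Thus $\Psi$ is the limit $\bar\tau\to-i\infty$ of a real-analytic modular form. These functions are Taylor coefficients of the Appell functions of [Zw, ABMP, CM], the standard examples of mixed mock modular objects of higher depth. We call them *mock modular*, allowing quasimodular terms.

**Corollary 1.5.** *For each $\Gamma$ and $r$ there are finitely many mock modular forms $\Psi_1,\dots,\Psi_m$ with the following property. For every singularity with resolution graph $\Gamma$, every reflexive module of rank $r$ and every choice of $L$, the series of Situation B is*
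$$\mathsf Z=P_1(q)\Psi_1+\dots+P_m(q)\Psi_m,$$
*where each $P_j$ is a finite linear combination of rational powers of $q$.*

When $\nu=0$, only theta functions occur. This covers all cyclic quotient and cusp singularities, and we give the formula explicitly in Corollary 4.2. When $\nu>0$, new terms appear. For a cone over a curve of genus two, Example 4.3 produces Hurwitz class numbers, which also govern the rank two theory of $\mathbb P^2$.

**Remark 1.6.** Up to the sign $(-1)^{\rm vd}$, the numbers $\chi_c(M(n))$ in Situation A are the instanton contributions to the Behrend-weighted Vafa–Witten invariants [JT, TT]. They agree with the virtual Euler characteristics of [KLT] when the moduli spaces are unobstructed. We make no claim about virtual invariants in the obstructed case. Nor do we claim that a single weight or a single power of $q$ suffices in Corollary 1.5.

### Outline of the Article

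Elliptic behaviour alone determines a series only up to unknown functions of $q$. We remove this ambiguity by showing that finitely many Fourier coefficients determine all the others through Appell–Lerch sums.

- *Section 2:* We prove wall-crossing relations for flagged bundles. The use of an affine Weyl group and the reduction to rank two follow [Ka].
- *Section 3:* We solve these relations over an arbitrary module of coefficients. This is a formal, higher-dimensional analogue of the polar decomposition of [DMZ], and the induction is in the spirit of [DPV].
- *Section 4:* We remove the flags and prove the Main Theorem.
- *Section 5:* We construct the completions, using Gaussian lattice sums of the kind introduced in one variable in [ES].

### Basic Notation

- Constructible functions are pushed forward by fibrewise Euler characteristic. On a Picard group, we require constructibility on each component. Convolution is denoted by $*$, and $\delta_\ell$ is the indicator function of $\ell$.
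- The class $c_*$ commutes with pushforward and equals the total Chern class on a smooth projective variety [MP]. On an abelian variety it takes convolution to the Pontryagin product [Kr, Lemma 4.1], and it is invariant under translations. We give $\mathbb A$ this product.
- For a function $\varphi$ on the Picard group of a curve, $c(\varphi)=\sum_dc_*(\varphi|_{\mathrm{Pic}^d})t^d$. We use the same notation on $\mathbf P$.
- On each curve we fix a point $o$ which is not a double point. We put $\partial=\delta_{\mathcal O}-\delta_{\mathcal O(o)}$ and $\zeta(\ell)=h^0(\ell)=\chi_c(|\ell|)$.
- $\mathfrak t=\{a\in\mathbb R^{I\times r}:\sum_ka_{ik}=0\text{ for all }i\}$, and $\Lambda\subset\mathfrak t$ is the lattice of integral points. We also view $\mathfrak t$ as the quotient of $\mathbb R^{I\times r}$ by the arrays with constant rows.
- The *roots at $i$* are the affine functions $a_{ik}-a_{il}+m$ with $k\ne l$ and $m\in\mathbb Z$. The linear part of an affine function $\beta$ is $\vec\beta$.
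- The group $\Lambda\rtimes S_r^I$ acts simply transitively on the alcoves. The fundamental alcove $\mathfrak A$ is where all the functions $\alpha_{ik}=a_{i,k+1}-a_{ik}$ and $\alpha_{i0}=a_{i1}-a_{ir}+1$ are positive.

## 2. Wall-crossing along the exceptional curves

We begin with the finiteness statements. The argument in Situation B adapts [Ka, §2].

**Lemma 2.1.** *The set $M^\circ(n)$ is a bounded constructible family with a universal bundle, and is empty for $n\ll0$. In Situation B, for fixed $\mu$, the space $\mathrm{Fl}_{w,\mu}(n)$ is empty for $n\gg0$.*

*Proof.* In Situation A, coprimality and local finiteness of walls show that, for each $n$, $H$-stability is slope stability for a nearby ample class. The claims follow from the existence of fine moduli spaces and Bogomolov's inequality [HL, §§3.4, 4.6, 4.C].

In Situation B, put $F=(p_*E_0)^{\vee\vee}$. Riemann–Roch and the Leray spectral sequence give
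$$c_2(E)=\text{const}+\operatorname{length}(F/p_*E)+\operatorname{length}(R^1p_*E).\tag{2.1}$$
So $c_2$ is bounded below. If it is bounded above, then $p_*E$ contains $\mathfrak m^lF$ for a fixed $l$, where $\mathfrak m$ is the ideal of $p(C)$. Hence $E\supset E_0(-mC)$ for a fixed $m$. Since $\det E=\det E_0$, we also have $E\subset E_0((r-1)mC)$. Thus $M^\circ(n)$ is a constructible subset of a Quot scheme.

Choose an effective divisor $D$ with support $C$ and $D\cdot C_i<0$ for all $i$. Interpolate between its multiples by a periodic sequence $(D_m)_{m\in\mathbb Z}$, with $D_0=0$ and $D_m-D_{m-1}=C_{i(m)}$. Using formal functions for the second length, the two lengths in (2.1) are at most
$$\sum_{m>0}h^0\big(E(D_m)|_{C_{i(m)}}\big)\qquad\text{and}\qquad\sum_{m\le0}h^1\big(E(D_m)|_{C_{i(m)}}\big).$$
These bundles are filtered by line bundles of degrees $\mu_{i(m),k}+D_m\cdot C_{i(m)}$, which tend to $\mp\infty$ as $m\to\pm\infty$. So both sums are bounded in terms of $\mu$. ∎

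In particular each $\mathrm{Fl}_{w,\mu}(n)$ is of finite type, and Theorem 1.3(3) holds.

We record the numerical invariants of a flagged bundle in one polynomial, its parabolic discriminant. For $a\in\mathbb R^{I\times r}$ put
$$Q_w(a)=-\tfrac12\sum_{i,k}C_i^2\,a_{ik}^2-\sum_{x\in C_i\cap C_j}\sum_ka_{ik}\,a_{j,w_x(k)},$$
where each double point is counted once, and
$$h_{\mathbf E}(a)=\frac1{2r}\Big(c_1(E)-\sum_{i,k}a_{ik}C_i\Big)^2-\mathrm{ch}_2(E)+\sum_{i,k}\mu_{ik}a_{ik}+Q_w(a).$$
Since $\sum_k\mu_{ik}=c_1(E)\cdot C_i$, adding a constant to a row of $a$ does not change $h_{\mathbf E}$. On $\mathfrak t$ we have
$$h_{\mathbf E}=c_2(E)-\tfrac{r-1}{2r}L^2+\mu+Q_w .$$
By Cauchy–Schwarz, $Q_w(a)\ge-\frac12(\sum_i|a_i|C_i)^2$, where $|a_i|$ is the Euclidean norm of the $i$th row. The intersection form on $C$ is negative definite, so $Q_w$ is positive definite.

Introduce formal exponentials $e^h$ of polynomials on $\mathfrak t$, with $e^{h+m}=q^me^h$ for constants $m$. Put
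$$\mathsf F=\mathsf F_L=q^{-(r-1)L^2/2r}\sum_{w,\mu}\mathsf Z_{w,\mu}\,e^{Q_w+\mu},$$
so that $\mathbf E$ contributes to $e^{h_{\mathbf E}}$. Let $g$ be an affine map of $\mathfrak t$ with linear part $\bar g\in S_r^I$. It acts by
$$g(\gamma\,e^h)=\bar g_*(\gamma)\,e^{h\circ g^{-1}},\qquad\gamma\in\mathbb A,$$
where $\bar g$ permutes the factors of $J$.

**Lemma 2.2 (Rotation).** *Let $\omega_i$ replace the $i$th row of $a$ by $(a_{ir}-1,a_{i1},\dots,a_{i,r-1})$. Then $\mathsf F_{L(-C_i)}=\omega_i\mathsf F_L$.*

In Situation B, the left side is formed using any modification of $E_0$ along $C_i$ with determinant $L(-C_i)$.

*Proof.* Put $E'=\ker(E\to\ell_{ir})$. In Situation A it is stable, because $H\cdot C_i=0$. The sequence
$$0\to\ell_{ir}(-C_i)\to E'|_{C_i}\to V_{i,r-1}\to0$$
gives it a flag on $C_i$ with graded pieces $\ell_{ir}(-C_i),\ell_{i1},\dots,\ell_{i,r-1}$. On the other curves we keep the generic flags. The $r$th iterate of this operation is tensoring by $\mathcal O(-C_i)$, so the operation is bijective. It is algebraic on each $\mathrm{Fl}_{w,\mu}(n)$.

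Near $x\in C_i\cap C_j$, choose a frame $e_1,\dots,e_r$ of $E$ adapted to both flags. To obtain one, extend a basis as in Notation 1.1 along each branch, glue, and lift to $X$. If $z$ is a local equation of $C_i$, then $ze_r,e_1,\dots,e_{r-1}$ is an adapted frame of $E'$. Hence $w_x$ is composed with the cyclic shift, and $\ell_{j,w_x(r)}$ is twisted by $\mathcal O(-x)$. So $\ell(\mathbf E')$ is a translate of $\bar\omega_i\ell(\mathbf E)$ by an element depending only on $w$.

It remains to check that $h_{\mathbf E'}\circ\omega_i=h_{\mathbf E}$. The first term of $h$ is unchanged. At each double point, the drop in $\mu_{j,w_x(r)}$ cancels the change in the cross term of $Q_w$. Finally, $\mathrm{ch}_2(E')=\mathrm{ch}_2(E)-\mu_{ir}+\frac12C_i^2$, and
$$\mu_{ir}-\tfrac12C_i^2+(\mu_{ir}-C_i^2)(a_{ir}-1)-\tfrac12C_i^2(a_{ir}-1)^2=\mu_{ir}a_{ir}-\tfrac12C_i^2a_{ir}^2 .$$
This accounts for the remaining terms. ∎

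Next we need a functional equation in rank two. Let $C'$ be a smooth projective curve of genus $g$, and let $S\subset C'$ be finite. Let $V$ be a rank two bundle with a line $U_x\subset V_x$ for each $x\in S$. For a line subbundle $\mathcal L\subset V$, put $T(\mathcal L)=\{x\in S:\mathcal L_x=U_x\}$. For $T\subset S$, define functions on $\mathrm{Pic}(C')$ by
$$\sigma_T(\ell)=\chi_c\{\mathcal L:\mathcal L\cong\ell,\ T(\mathcal L)=T\},\qquad
\sigma'_T(\ell)=\chi_c\{\mathcal L:V/\mathcal L\cong\ell,\ T(\mathcal L)=S\setminus T\}.$$

**Lemma 2.3.** *There is a function $D$ on $\mathrm{Pic}(C')$, supported in finitely many degrees and depending only on $(C',S,o)$, such that $D*\sigma_T=D*\sigma_T'$ for all $V$, $U_x$ and $T$. The Laurent polynomial $c(D)$ divides $(1-t)^{(2g+|S|)(g+1)}$. If $g=0$ and $|S|\le2$, then $\sigma_T=\sigma'_T$.*

*Proof.* Let $\mathcal C$ be the square root stack of $C'$ along $S$. Its line bundles are uniquely of the form $\ell(\frac12T)$. The parabolic bundle $(V,U_x)$ corresponds to a bundle $\mathcal V$ on $\mathcal C$ [Bo]. A subbundle $\mathcal L$ corresponds to $\mathcal L(\frac12T(\mathcal L))$, with quotient $(V/\mathcal L)(\frac12(S\setminus T(\mathcal L)))$. Thus the $\sigma_T$ and $\sigma'_T$ assemble into functions $\sigma$ and $\sigma'$ on $\mathrm{Pic}(\mathcal C)$, which count line subbundles and line quotients of $\mathcal V$.

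On $\mathrm{Pic}(\mathcal C)$ put $\zeta_0(\ell)=h^0(\ell^{-1})$ and $\zeta_1(\ell)=h^0(\ell\otimes K_{\mathcal C})=h^1(\ell^{-1})$. Every nonzero map $\ell\to\mathcal V$ factors through a unique line subbundle. Every nonzero map $\mathcal V\to\ell\otimes K_{\mathcal C}$ factors through a unique line quotient. Taking Euler characteristics of the projective spaces of such maps, and using Serre duality, gives
$$(\zeta_0*\sigma)(\ell)=h^0(\mathcal V\otimes\ell^{-1}),\qquad(\zeta_1*\sigma')(\ell)=h^1(\mathcal V\otimes\ell^{-1}).$$
For any bundle $\mathcal G$, the number $\chi(\mathcal G\otimes\ell^{-1}(-mo))$ is affine in $m$. Therefore
$$\partial^2*\zeta_0=\partial^2*\zeta_1=:D_0\qquad\text{and}\qquad D_0*\sigma=D_0*\sigma' .$$
The first equality shows that $D_0$ has degrees bounded both above and below.

An effective divisor on $\mathcal C$ is uniquely an effective divisor on $C'$ plus some $\frac12T$. Hence, writing $\bar\zeta(\ell)=\zeta(\ell^{-1})$ on $\mathrm{Pic}(C')$,
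$$D:=D_0*\prod_{x\in S}(1-\delta_{\mathcal O(-x/2)})=\partial^2*\bar\zeta*\prod_{x\in S}(1-\delta_{\mathcal O(-x)}).$$
This function is supported on $\mathrm{Pic}(C')$, so $D*\sigma_T=D*\sigma'_T$ for each $T$ separately. Since $\sum_d\chi_c(\mathrm{Sym}^dC')t^d=(1-t)^{2g-2}$, the $H_0$-component of $c(D)$ is a unit times $(1-t)^{2g+|S|}$. The remaining part has vanishing $(g+1)$st power. This proves the divisibility.

Suppose that $g=0$ and $|S|\le2$. Write $V=\mathcal O(a)\oplus\mathcal O(b)$ with $a\ge b$. We can choose the splitting so that each $U_x$ lies in a summand. This is clear if $a=b$. If $a>b$, the complement to $\mathcal O(a)$ can be moved by sections of $\mathcal O(a-b)$, which take arbitrary values at two points. Now $\mathbb C^*$ acts on $\mathcal V=\mathcal L_1\oplus\mathcal L_2$, and the only fixed line subbundles are the two summands. So $\sigma=\delta_{\mathcal L_1}+\delta_{\mathcal L_2}=\sigma'$. ∎

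**Proposition 2.4 (Wall-Crossing Formula).** *There is an integer $N$, depending only on $\Gamma$, such that for $0\le k<r$ the reflection $s$ in $\alpha_{ik}$ satisfies*
$$(1-e^{\alpha_{ik}})^N(\mathsf F-s\mathsf F)=0 .$$
*If $i$ is not a node, then $\mathsf F=s\mathsf F$.*

*Proof.* First let $k\ge1$. Fix a flagged bundle with the step $V_{ik}$ forgotten. Restoring this step means choosing a line subbundle $\mathcal L$ of $V=V_{i,k+1}/V_{i,k-1}$. Then $\ell_{ik}=\mathcal L$ and $\ell_{i,k+1}=V/\mathcal L$.

Let $S$ be the set of double points on $C_i$. At $x\in S$, the flag of the other branch induces a filtration of $V_x$. It jumps at two indices $l<l'$, and so defines a line $U_x$. The pair $(w_x(k),w_x(k+1))$ is $(l,l')$ if $\mathcal L_x=U_x$, and $(l',l)$ otherwise. No other invariant depends on $\mathcal L$.

The reflection $s$ exchanges $\ell_{ik}$ with $\ell_{i,k+1}$, and exchanges $w_x(k)$ with $w_x(k+1)$. Regard the contributions of our fixed object as functions of the $k$th line bundle and of the set $T=\{x:w_x(k)<w_x(k+1)\}$. Its contribution to $\mathsf F$ is then $\sigma_T$, and its contribution to $s\mathsf F$ is $\sigma'_T$.

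Push $D$ forward to $\mathbf P$ by placing $\ell$ in position $(i,k)$ and $\ell^{-1}$ in position $(i,k+1)$. By Lemma 2.3, convolution with this function kills the difference of the two contributions. For fixed $c_2$ and fixed remaining degrees, the partially flagged bundles form a bounded family. We may therefore integrate this identity of constructible functions over them. Applying $c$ afterwards, with $t=e^{-\alpha_{ik}}$, proves both claims for $k\ge1$.

For $k=0$, we have $\alpha_{i0}=\alpha_{i1}\circ\omega_i$, and the corresponding reflections are conjugate by $\omega_i$. Apply the case $k=1$ to $L(-C_i)$ and use Lemma 2.2. ∎

For $g\in\Lambda\rtimes S_r^I$ and $a\in g\mathfrak A$, define $\mathsf F^a=g\mathsf F$. Put $T_\lambda e^h=e^{h(\cdot+\lambda)}$. By the definition and Proposition 2.4,
$$T_\lambda\mathsf F^a=\mathsf F^{a-\lambda},\qquad(1-e^\beta)^{N_\beta}(\mathsf F^a-\mathsf F^{a'})=0.\tag{2.2}$$
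Here $\lambda\in\Lambda$, and $a,a'$ lie in alcoves adjacent along the zero set of a root $\beta$. We take $N_\beta=N$ for roots at nodes and $N_\beta=0$ for the others. The operators in (2.2) preserve the quadratic part of $h$. So (2.2) holds separately for the terms with any given quadratic part $Q$.

## 3. Structure theorem

We now solve (2.2). Fix $Q=Q_w$ and put $B(a,b)=Q(a+b)-Q(a)-Q(b)$. Let $\mathfrak M$ be the set of integer arrays $\mu$ with row sums $L\cdot C_i$, viewed as linear functions on $\mathfrak t$.

For a $\mathbb Z[q^{\pm1}]$-module $R$, an *$R$-series* is an arbitrary formal sum $\sum_{\mu\in\mathfrak M}\varphi_\mu e^{Q+\mu}$ with $\varphi_\mu\in R$. The form $Q$ is integral on $\Lambda$, and $B(\lambda,\cdot)$ lies in the lattice generated by the linear parts of the roots. Hence the operators $T_\lambda$ act on $R$-series, as does multiplication by $e^\beta$ for a root $\beta$.

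A *multiroot* is a nonzero integer multiple of a root. Its *direction* is the line spanned by its linear part.

**Definition 3.1.** Let $\boldsymbol\beta=(\beta_1,\dots,\beta_c)$ be multiroots with independent linear parts. Let $\Pi\subset\mathfrak t$ be their common zero set, and let $\Lambda_\Pi\subset\Lambda$ be the sublattice parallel to $\Pi$. A *wall* of $\Pi$ is a hyperplane of $\Pi$ cut out by a root. The walls are locally finite and form finitely many $\Lambda_\Pi$-orbits.

Let $\Sigma$ be a set of directions. A *$\Sigma$-system on $\boldsymbol\beta$* assigns an $R$-series $F^a$ to each $a\in\Pi$ off the walls. It is constant on chambers and satisfies:

- **(S1)** $e^{\beta_j}F^a=F^a$ for $j\le c$.
- **(S2)** $T_\lambda F^a=F^{a-\lambda}$ for $\lambda\in\Lambda_\Pi$.
- **(S3)** If $F$ jumps across a wall, then that wall is cut out by a multiroot $\beta$ with direction in $\Sigma$, and one power of $1-e^\beta$ kills all jumps across it.

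We will use the following observation. Suppose that multiroots $\gamma_1,\dots,\gamma_m$ cut out the same wall of $\Pi$. Then some nonzero multiple $\gamma$ of $\gamma_1$ is congruent, modulo $\sum_j\mathbb Z\beta_j$, to a nonzero multiple of each $\gamma_l$. Consequently,
$$\text{on series satisfying (S1), }\ 1-e^\gamma\text{ is a multiple of each }1-e^{\gamma_l}.\tag{3.1}$$
In particular, sums of $\Sigma$-systems are $\Sigma$-systems.

The basic examples are as follows. Put $\delta(\beta)=\sum_{m\in\mathbb Z}e^{m\beta}$, and
$$\Big[\frac1{1-e^\beta}\Big]_a=\begin{cases}\ \ \sum_{m\ge0}e^{m\beta}&\text{if }\beta(a)>0,\\-\sum_{m<0}e^{m\beta}&\text{if }\beta(a)<0.\end{cases}$$
Choose multiroots $\beta_{c+1},\dots,\beta_d$ with directions in $\Sigma$, such that $\vec\beta_1,\dots,\vec\beta_d$ are independent. Choose also integers $n_j\ge1$ and $f=Q+\mu$. The associated *Appell system* is
$$A^a=\sum_{\lambda\in\Lambda_\Pi}e^{f(\cdot+\lambda)}\prod_{j\le c}\delta(\beta_j)\prod_{j>c}\Big[\frac1{1-e^{\beta_j(\cdot+\lambda)}}\Big]_a^{n_j}.$$

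Its coefficients lie in $\mathbb Z[q^{\pm1}]$. Indeed, each exponent has the form $(f+\sum_jm_j\beta_j)(\cdot+\lambda)$, with $m_j\beta_j(a+\lambda)\ge0$ for all $j$. Prescribe its differential $\xi$ at $a$. Choose a common zero $b$ of all the $\beta_j$, and evaluate $\xi$ on $v=a+\lambda-b$. This gives
$$\xi(v)=B(v,v)+df_b(v)+\sum_jm_j\beta_j(a+\lambda)\ \ge\ B(v,v)+df_b(v).$$
So only finitely many $\lambda$ occur, and each determines the $m_j$.

Conditions (S1) and (S2) are immediate. For (S3), note that a given wall is parallel to the zero set of at most one $\beta_j$ with $j>c$. The translates of that $\beta_j$ which vanish on the wall all coincide.

**Proposition 3.2.** *Every $\Sigma$-system is a finite sum $\sum_mA_m\rho_m$, where the $A_m$ are Appell systems as above and $\rho_m\in R$.*

*Proof.* We use induction on $|\Sigma|$, for all $\boldsymbol\beta$ at once.

Suppose first that $F$ has no jumps, as happens when $\Sigma=\emptyset$. The group $\Lambda_\Pi\times\mathbb Z^c$ acts on $\mathfrak M$ by adding $B(\lambda,\cdot)+\sum_jm_j\vec\beta_j$. If this linear function vanishes, then evaluating it on $\lambda$ gives $\lambda=0$, and then $m=0$. So the action is free, and by comparing ranks it has finitely many orbits. By (S1) and (S2), $F$ is a sum of Appell systems with $d=c$, one for each orbit.

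Now suppose that $F$ jumps across a wall $\Pi'$. Choose $\beta$ and $N\ge1$ such that $(1-e^\beta)^N$ kills these jumps, as in (S3). Obtain $\Sigma'$ from $\Sigma$ by deleting the directions whose restriction to $\Pi$ is zero or parallel to that of $\beta$. For $b\in\Pi'$ off its walls, let $b^\pm\in\Pi$ be nearby points with $\pm\beta(b^\pm)>0$, and put
$$G^b=(1-e^\beta)^{N-1}\big(F^{b^+}-F^{b^-}\big).$$

We claim that $G$ is a $\Sigma'$-system on $(\boldsymbol\beta,\beta)$. Conditions (S1) and (S2) are clear. For (S3), let $b_1,b_2$ lie on either side of a wall $\Pi''$ of $\Pi'$, close to a general point of it. The segments from $b_1^\pm$ to $b_2^\pm$ cross only walls of $\Pi$ which contain $\Pi''$ and differ from $\Pi'$. There are finitely many such walls. Hence $G^{b_1}-G^{b_2}$ is killed by a product $\prod_l(1-e^{\gamma_l})^{N_l}$ depending only on $\Pi''$. Each $\gamma_l$ has direction in $\Sigma'$ and cuts out $\Pi''$ in $\Pi'$. Applying (3.1) on $\Pi'$ proves the claim.

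By induction, $G=\sum_mA'_m\rho_m$ with Appell systems $A'_m$ on $(\boldsymbol\beta,\beta)$. Define an Appell system $A_m$ on $\boldsymbol\beta$ by replacing the factor $\delta(\beta)$ of $A'_m$ by the denominator $(1-e^\beta)^N$, and summing over $\Lambda_\Pi$. Only the terms with $\lambda\in\Lambda_{\Pi'}$ jump across $\Pi'$. The jump of $[1/(1-e^\beta)]$ is $\delta(\beta)$. So $(1-e^\beta)^{N-1}$ times the jump of $A_m$ equals $A'_m$.

It follows that $(1-e^\beta)^{N-1}$ kills the jumps of the $\Sigma$-system $F-\sum_mA_m\rho_m$ across $\Pi'$. The jumps across parallel walls outside the $\Lambda_\Pi$-orbit of $\Pi'$ have not changed. Repeating the construction removes all jumps on this orbit, and then on each of the finitely many parallel orbits. What remains is a $\Sigma'$-system on $\boldsymbol\beta$, to which the induction hypothesis applies. ∎

Take $c=0$, evaluate an Appell system on $\mathfrak A$, and remove the factor $e^Q$. The result is an expansion of the *Appell function*
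$$A=\sum_{\lambda\in\Lambda}\frac{q^{f(\lambda)}\,e^{df_\lambda}}{\prod_{j=1}^d\big(1-q^{\beta_j(\lambda)}e^{\vec\beta_j}\big)^{n_j}} .\tag{3.2}$$
Since $0$ lies in the closure of $\mathfrak A$, the factors with $\beta_j(\lambda)\ne0$ are expanded in increasing powers of $q$. The others are expanded in the variables $t_{ik}=e^{\alpha_{ik}}$, where $1\le k<r$.

**Theorem 3.3 (Structure Theorem).** *There are finitely many Appell functions $A_m$, each with $d\le(r-1)\nu$, a finite set $\mathcal T$ of types, and elements $R_{m,w,\mu}\in\mathbb Z[q^{\pm1}][S_r^I]$, such that in both situations*
$$\mathsf G:=\sum_{w,\mu}\mathsf Z_{w,\mu}\,e^\mu=\sum_mA_m\sum_{(w,\mu)\in\mathcal T}R_{m,w,\mu}\,\mathsf Z_{w,\mu}.\tag{3.3}$$
*These data depend only on $\Gamma$, $r$ and the integers $L\cdot C_i$.*

*Proof.* Fix $Q$. Let $R$ be the $\mathbb Z[q^{\pm1}]$-module with a generator $\varphi^a_\mu$ for each alcove and each $\mu\in\mathfrak M$, subject to the linear relations expressing (2.2). The series $\sum_\mu\varphi^a_\mu e^{Q+\mu}$ form a $\Sigma$-system with $c=0$, where $\Sigma$ consists of the directions of the roots at nodes. These directions span a space of dimension $(r-1)\nu$. Proposition 3.2 writes this system as $\sum_mA_m\rho_m$, and each $\rho_m$ is a finite combination of the generators. This decomposition depends only on the stated data.

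By (2.2), the $Q$-part of $q^{(r-1)L^2/2r}\mathsf F^a$ is the image of this system under a homomorphism $R\to\mathbb A((q))$. For $a\in g\mathfrak A$, the image of $\varphi^a_\mu$ is a finite sum of terms $q^l\bar g_*\mathsf Z_{w',\mu'}$. The integers $l$ and the types $(w',\mu')$ are determined by $g$, $Q$ and $\mu$. Now evaluate on $\mathfrak A$ and sum over the finitely many $Q$. ∎

## 4. Proof of the blowup formula

It remains to recover $\mathsf Z$ from $\mathsf G$. When some $C_i$ has positive genus, there are bundles for which every space of flags has Euler characteristic zero. This is why we have kept the classes in $\mathbb A$.

On $\mathrm{Pic}(C_i)$, the function $\partial^2*\zeta$ is supported in finitely many degrees, by Riemann–Roch. Let $P_{ik}$ be its pushforward to $\mathbf P$, placing $\ell^{-1}$ in position $(i,k)$ and $\ell$ in position $(i,k+1)$. Then $c(P_{ik})\in\mathbb A[t_{ik}]$. Put $\mathsf P=\prod_{i,k}c(P_{ik})$. This polynomial depends only on $r$ and the genera, by the formula for the Chern classes of symmetric powers of a curve [Md]. Let $J_0\subset J$ be the abelian subvariety on which $\prod_k\ell_{ik}$ is trivial for each $i$.

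Regard $e^\mu$ as the function $\exp\mu(u)$ of $u\in\mathfrak t_{\mathbb C}$. Let $\mathrm{CT}$ be the iterated constant term of a meromorphic germ at $u=0$, taken in the coordinates $\alpha_{ik}(u)$, $1\le k<r$, in lexicographic order. By (3.3), each coefficient of $q^n$ in $\mathsf G$ is the expansion of a rational function. So we may apply $\mathrm{CT}$ coefficientwise in $q$.

**Proposition 4.1.** *We have $\mathrm{CT}(\mathsf P\,\mathsf G)=(r!)^{|I|}\,\mathsf Z\cdot[J_0]$.*

*Proof.* Fix $n$, and let $\mathsf G_n$ be the coefficient of $q^n$. By boundedness of $M^\circ(n)$, it is a monomial times a power series in the $t_{ik}$. It equals $c(\Phi)$, where $\Phi(\ell)$ is the Euler characteristic of the space of flagged bundles with $c_2=n$ and graded pieces $\ell$.

Let $\nabla_{ik}$ be the following operation: convolve with $P_{ik}$, and then sum over all translates by $(\mathcal O(-mo),\mathcal O(mo))$, $m\in\mathbb Z$, in positions $(i,k)$ and $(i,k+1)$. Under $c$, this multiplies by $c(P_{ik})$ and sets $t_{ik}=1$. We apply these operations in lexicographic order.

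We claim that $\nabla_{i,k-1}\cdots\nabla_{i1}$ has three effects:

- it multiplies the count by $k!$;
- it forgets the steps $V_{i1},\dots,V_{i,k-1}$;
- it replaces the conditions on $\ell_{i1},\dots,\ell_{ik}$ by the single condition $\ell_{i1}\cdots\ell_{ik}\cong\det V_{ik}$.

For $k=1$ there is nothing to prove. For the inductive step, fix $V=V_{i,k+1}$ and all the data other than $V_{ik}$. Choosing $V_{ik}$ means choosing a line quotient of $V$. As in Lemma 2.3, convolution with $\zeta$ turns the count of line quotients into the function $\ell\mapsto h^0(V^\vee\otimes\ell)$, and it preserves the condition $\ell_{i1}\cdots\ell_{i,k+1}\cong\det V$. The function $m\mapsto h^0(V^\vee\otimes\ell(mo))$ vanishes for $m\ll0$ and is affine of slope $k+1$ for $m\gg0$. Its second differences therefore have finite support and sum to $k+1$. Once the remaining degrees are fixed, the bundles $V$ form a bounded family, so this support is uniformly bounded. Integrating over the family proves the claim.

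After all the operations, we obtain $(r!)^{|I|}\chi_c(M^\circ(n))$ times the indicator function of a translate of $J_0$. The class $c_*$ of this indicator function is $[J_0]$.

We finally compare these operations with $\mathrm{CT}$. At each step, after multiplication by $c(P_{ik})$, we have the expansion of a rational function $\phi=\phi_0/(D_1D_2)$. Here $\phi_0$ is a Laurent polynomial, $D_1$ is a product of binomials in $t=t_{ik}$ alone, and $D_2$ is a product of factors $1-(\text{monomial})$, each involving a later variable. By the uniform bound above, the coefficient in $\phi$ of each monomial in the later variables is a Laurent polynomial in $t$. The same holds for $D_2\phi=\phi_0/D_1$, so $D_1$ divides $\phi_0$. Thus $\phi$ is regular along $t=1$, and its restriction expands to the specialised series. The denominator of the restriction again has the stated form. So each step takes the constant term in $\alpha_{ik}(u)$. ∎

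*Proof of Theorem 1.3.* Choose a linear form $\epsilon$ on $\mathbb A$ with $\epsilon[J_0]=1$. Proposition 4.1 and Theorem 3.3 give
$$\mathsf Z=(r!)^{-|I|}\sum_m\sum_{(w,\mu)\in\mathcal T}\epsilon\big(\mathrm{CT}(\mathsf PA_m)\cdot R_{m,w,\mu}\mathsf Z_{w,\mu}\big).\tag{4.1}$$
This defines the series $\mathsf Y_{w,\mu}$ and proves (1).

For $A$ as in (3.2), each $q$-coefficient of $A^{\rm reg}=A\prod_j\vec\beta_j(u)^{n_j}$ is holomorphic at $u=0$. Hence $\mathrm{CT}(\mathsf PA)$ is a finite $\mathbb A$-linear combination of Taylor coefficients of $A^{\rm reg}$. To compute one of these, group the terms of (3.2) according to the set of $j$ with $\beta_j(\lambda)=0$. For these $j$, the factors contribute rational constants. For the other $j$, they contribute polynomials in $(1-q^{\beta_j(\lambda)})^{-1}$. The numerator contributes a polynomial in $\lambda$. Each group is a sum over a coset of a sublattice, on which the remaining $\vec\beta_j$ are still independent. So we obtain Appell–Lerch sums of depth at most $d$, which proves (2). Part (3) is Lemma 2.1. ∎

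**Corollary 4.2.** *Suppose that every $C_i$ is rational and contains at most two double points. Let $B_w$ be the bilinear form of $Q_w$. Then, in both situations,*
$$\mathsf Z=\frac1{(r!)^{|I|}}\sum_w\ \sum_{\mu\in\mathfrak M/B_w(\Lambda,\cdot)}\Big(\sum_{\lambda\in\Lambda}q^{Q_w(\lambda)+\mu(\lambda)}\Big)\,\mathsf Z_{w,\mu},$$
*for any choice of coset representatives which depends only on $Q_w$.*

*Proof.* There are no jumps in (2.2), so the first case in the proof of Proposition 3.2 applies. Moreover $\mathsf P=1$, and $\mathrm{CT}$ is evaluation at $u=0$. ∎

For a $(-1)$-curve with $L\cdot C=0$, the only type is $\mu=0$, and $\mathsf Z_0/r!$ counts bundles pulled back from $X_0$. Together with (1.1), this gives the classical factor $\prod_m(1-q^m)^{-r}\sum_{\lambda\in A_{r-1}}q^{|\lambda|^2/2}$.

**Example 4.3.** Let $X_0$ be the projective cone over a curve $C$ of genus two, with $C^2=-2$ on the ruled surface $X$. In Situation B, let $E_0$ be the pullback of a general rank two bundle $V$ on $C$ with trivial determinant.

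We localise for the action of $\mathbb C^*$. Apart from $E_0$, the fixed bundles correspond to pairs $(\mathcal L,n)$, with $\mathcal L\subset V$ a line subbundle and $n\ge1$. They are extensions of $\mathcal L^{-1}(-nC)$ by $\mathcal L(nC)$. If $\deg\mathcal L=-m$, then $c_2=2n^2+2nm$.

Let $s_m$ be the Euler characteristic of the space of line subbundles of degree $-m$. As in Lemma 2.3,
$$(1-t)^2\sum_ms_mt^m=\sum_dt^d\int_{\mathrm{Pic}^d}h^0(V\otimes\ell)\,d\chi_c=-8t .$$
Indeed, by stability the integrand is constant for $d\ne1$. For $d=1$ it is the indicator function of a smooth curve in $|2\Theta|$ [NR], which has genus five. Therefore
$$\mathsf Z=1-8\sum_{n\ge1}\frac{q^{2n^2+2n}}{(1-q^{2n})^2}
=1-8\sum_{N\ge1}\Big(\sum_{l\in\mathbb Z}H(4N-l^2)-\sum_{d\mid N}d\Big)q^{2N}.$$
Here $H$ is the Hurwitz class number, with $H(0)=-\frac1{12}$. The second equality is the Kronecker–Hurwitz relation $\sum_lH(4N-l^2)=\sum_{d\mid N}\max(d,N/d)$.

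## 5. Modular completions

By (4.1), it suffices to prove Theorem 1.4 for the Taylor coefficients of the functions $A^{\rm reg}$. Write $\mathbf e(z)=\exp(2\pi iz)$ and $y=\operatorname{Im}\tau$. We rescale $u$ by $2\pi i$.

Let $A$ be as in (3.2), and let $b$ be the rational point at which $f$ is smallest on the common zero set of the $\beta_j$. Then
$$f=f(b)+Q(\cdot-b)+\sum_jc_j\beta_j\qquad\text{with }c_j\in\mathbb Q.$$
For a function $K$ on $\mathbb C^d$, put
$$\Theta[K](\tau,u)=\sum_{\lambda\in\Lambda-b}q^{Q(\lambda)}\,\mathbf e(B(\lambda,u))\,K\big(\vec\beta_1(u+\lambda\tau),\dots,\vec\beta_d(u+\lambda\tau)\big).$$
With this notation,
$$A=q^{f(b)}\,\Theta\Big[\prod_j\frac{\mathbf e(c_jv_j)}{(1-\mathbf e(v_j))^{n_j}}\Big].\tag{5.1}$$

Let $\mathfrak t_0=\bigcap_j\ker\vec\beta_j$, and let $\mathfrak t_1$ be its $B$-orthogonal complement. The $\vec\beta_j$ identify $\mathfrak t_1$ with $\mathbb R^d$. We extend $Q$ and $B$ complex bilinearly. For $s>0$, put
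$$K_s(v)=\sum_{m\in\mathbb Z^d}\mathbf e(-m\cdot c)\,\frac{\exp(-\pi Q(v+m)/s)}{\prod_j(v_j+m_j)^{n_j}}.\tag{5.2}$$
Choose linear coordinates on $\mathfrak t$ which include the $\vec\beta_j$. For a multi-index $\gamma$, define
$$\Psi(\tau,s)=\text{coefficient of }u^\gamma\text{ in }\ \exp\big(\pi Q(u)/s\big)\prod_j\vec\beta_j(u)^{n_j}\ \Theta[K_s](\tau,u).\tag{5.3}$$

**Lemma 5.1.** *The function $\Psi(\tau,s)$ is holomorphic in $\tau$ for $s>y/2$, and it has a limit $\Psi(\tau)$ as $s\to\infty$. Every Taylor coefficient of $A^{\rm reg}$ is a finite linear combination of rational powers of $q$ times such limits, formed from Appell functions with at most $d$ denominators.*

*Proof.* The sum $\sum_{m\in\mathbb Z}\mathbf e(-mc)(v+m)^{-n}$ is the Fourier series of the $1$-periodic function of $c$ given for $0<c<1$ by
$$\kappa_n(c,v)=\frac{(-\partial_v)^{n-1}}{(n-1)!}\,\frac{2\pi i\,\mathbf e(cv)}{\mathbf e(v)-1}.$$
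This function is uniformly bounded when $v$ stays a fixed distance from $\mathbb Z$.

Let $\eta$ be the centred Gaussian vector in $\mathbb R^d$ with $\mathbb E[\mathbf e(\eta\cdot v)]=\exp(-\pi Q(v))$. Substituting into (5.2), and using $L^2$-convergence of the Fourier series, gives
$$K_s(v)=\mathbb E\Big[\mathbf e(\eta\cdot v/\sqrt s)\prod_j\kappa_{n_j}\big(c_j-\eta_j/\sqrt s,\ v_j\big)\Big].$$
If every $v_j$ stays a fixed distance from $\mathbb Z$, it follows that
$$|K_s(v)|\le\text{const}\cdot\exp\big(\pi Q(\operatorname{Im}v)/s\big).$$
Also $K_s$ tends to a limit $K_\infty$. This limit is a convex combination of products of the one-sided limits $\kappa_{n_j}(c_j\pm0,v_j)$.

For $u$ on a small polycircle, the term of $\Theta[K_s]$ indexed by $\lambda$ is therefore bounded by
$$\text{const}\cdot\exp\big(-\pi y(2-y/s)Q(\lambda)+O(|\lambda|)\big).$$
After multiplication by $\prod_j\vec\beta_j(u)^{n_j}$, each term is holomorphic on the polydisc. Cauchy's formula and dominated convergence prove the first assertion. The limit $\Psi(\tau)$ is given by (5.3) with $s=\infty$.

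Each $\kappa_n(c\pm0,v)$ is $\mathbf e(c'v)$ times a polynomial of degree $n$ in $(1-\mathbf e(v))^{-1}$. Here $c'\equiv c \bmod\mathbb Z$, and the leading coefficient is $(-2\pi i)^n$. So $K_\infty$ is a nonzero multiple of the kernel in (5.1), plus a finite combination of products
$$\prod_j\mathbf e(c'_jv_j)\,(1-\mathbf e(v_j))^{-n'_j},\qquad c'\equiv c\bmod\mathbb Z^d,\quad0\le n'_j\le n_j,\quad\sum_jn'_j<\sum_jn_j .$$
Up to powers of $q$, these products give Appell functions with smaller $\sum_jn_j$. Induction on this sum completes the proof. ∎

**Lemma 5.2.** *The function $\Psi(\tau,y)$ is modular of weight $\frac12\dim\mathfrak t_0+|\gamma|$ for a congruence subgroup, with the theta multiplier if $\dim\mathfrak t_0$ is odd.*

*Proof.* Write $u=u_0+u_1$ according to $\mathfrak t=\mathfrak t_0\oplus\mathfrak t_1$. Split $\Lambda-b$ into finitely many cosets of $(\Lambda\cap\mathfrak t_0)\oplus(\Lambda\cap\mathfrak t_1)$. Each coset contributes a product of two factors to $\exp(\pi Q(u)/y)\,\Theta[K_y]$.

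The first factor is $\exp(\pi Q(u_0)/y)$ times the Jacobi theta function of a rational lattice coset in $\mathfrak t_0$. Consider the substitution
$$(\tau,u)\mapsto\Big(\frac{\mathsf a\tau+\mathsf b}{\mathsf c\tau+\mathsf d},\ \frac u{\mathsf c\tau+\mathsf d}\Big).\tag{5.4}$$
It multiplies the exponential by $\mathbf e(-\mathsf cQ(u_0)/(\mathsf c\tau+\mathsf d))$, which cancels the index of the theta function. So the first factor has weight $\frac12\dim\mathfrak t_0$ and index zero on a congruence subgroup.

For the second factor, let $\lambda,m\in\mathfrak t_1$ and put $\omega=\lambda\tau+m$. Using $\omega-\bar\omega=2iy\lambda$, we find
$$\frac\pi yQ(u_1)+2\pi i\big(\tau Q(\lambda)+B(\lambda,u_1)\big)-\frac\pi yQ(u_1+\omega)
=-\frac\pi yB\big(\bar\omega,u_1+\tfrac12\omega\big)-\pi iB(\lambda,m).$$
The second factor is therefore
$$\sum_{\lambda,m}\varphi(\lambda,m)\,\frac{\exp\big(-\frac\pi yB(\bar\omega,u_1+\frac12\omega)\big)}{\prod_j\vec\beta_j(u_1+\omega)^{n_j}} .$$
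Here $\varphi$ equals $\mathbf e(-m\cdot c-\frac12B(\lambda,m))$ when $\lambda$ is in the given coset and $m\in\mathbb Z^d$, and is zero elsewhere. It is supported on a rational lattice and is periodic under a sublattice of finite index. Hence it is invariant under a principal congruence subgroup acting on the pair $(\lambda,m)$.

Under (5.4), after reindexing $(\lambda,m)$, both $u_1$ and $\omega$ are divided by $\mathsf c\tau+\mathsf d$, while $y$ is divided by $|\mathsf c\tau+\mathsf d|^2$. The exponential is unchanged. So the second factor has weight $\sum_jn_j$.

Multiplication by $\prod_j\vec\beta_j(u)^{n_j}$ lowers the weight by $\sum_jn_j$. Taking the coefficient of $u^\gamma$ raises it by $|\gamma|$. ∎

*Proof of Theorem 1.4 and Corollary 1.5.* The theorem follows from (4.1) and Lemmas 5.1 and 5.2. For the corollary, twisting $E_0$ by a divisor supported on $C$ only multiplies $\mathsf Z$ by a power of $q$. The intersection matrix of $C$ is nondegenerate, so such twists reduce $(L\cdot C_i)_{i\in I}$ to finitely many possibilities. For each of these, apply Theorems 1.3 and 1.4. ∎
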